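# How fast can the singular values of a Toeplitz operator with compactly supported symbol decay?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Toeplitz operator on the Fock or Bergman space whose symbol is a nonzero compactly supported function has infinite rank. For radial symbols, Rozenblum showed that changes of sign cannot essentially accelerate the decay of its singular values. We treat arbitrary symbols. We prove that always $s_n\ge\exp(-e^{Cn})$, and that in one variable this doubly exponential bound is sharp, even for generic smooth real symbols. We construct smooth real symbols for which cancellation occurs at every scale, in the Bergman space of the disc and in both spaces in every dimension $d\ge2$. Finally, when the two signs are separated, we show that the equilibrium measure gives the proportions of positive and negative eigenvalues. This answers a question of Pushnitski and Rozenblum.

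## 1. Introduction

We consider two spaces of holomorphic functions in $L^2(\Omega,\varpi\,dA)$, where $dA$ is Lebesgue measure:

- the *Fock space*, with $\Omega=\mathbb C^d$ and $\varpi=e^{-|z|^2}$;
- the *Bergman space*, with $\Omega$ the unit ball of $\mathbb C^d$ and $\varpi=1$.

A *symbol* is an integrable function $V$ with compact support in $\Omega$. The Toeplitz operator $T_V$ is defined by
$$\langle T_Vf,g\rangle=\int Vf\bar g\,\varpi\,dA .$$
Let $s_1\ge s_2\ge\dots$ be its singular values, and put
$$n(\lambda;V)=\#\{n:s_n(T_V)>\lambda\},\qquad \ell(\lambda)=\frac{|\log\lambda|}{\log|\log\lambda|}.$$
In the Fock case, $T_V$ is the compression of the potential $V$ to the lowest Landau level, which is the main reason for studying it.

### Known results

If $V\ge0$ is continuous and nonzero, then, as $\lambda\to0$,
$$n(\lambda;V)\sim \ell(\lambda)^d/d!\quad\text{(Fock)},\qquad n(\lambda;V)\asymp|\log\lambda|^d\quad\text{(Bergman)}.\tag{1}$$
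The first formula is due to Raikov–Warzel [RW] and Melgaard–Rozenblum [MR], and was refined in [FP]. The second follows by comparison with indicator functions of balls.

The basic question for symbols of variable sign is how far $V_+$ and $V_-$ can cancel. The best results known to me are the following.

- Luecking [L] proved that $T_V$ has infinite rank if $V\ne0$. See [C, RS] for $d\ge2$, and [AR, BR] for further extensions. These results give no rate.
- Pushnitski and Rozenblum [PR] proved (1) in the one-variable Fock space when $V_\pm$ are comparable to the indicators of two Lipschitz domains with disjoint closed convex hulls. They bounded the proportions of positive and negative eigenvalues, found them in symmetric cases, and asked for the optimal constants.
- Rozenblum [R] proved that for every nonzero bounded real *radial* symbol, in both spaces and all dimensions,
$$\limsup_{\lambda\to0}\frac{n(\lambda;V)}{n(\lambda;|V|)}=1.\tag{2}$$

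These results suggest that compact support rules out substantial cancellation. We show that it does not, and we determine how strong the cancellation can be in one variable.

### New results

**Theorem 1 (quantitative Luecking theorem).** In either space and any dimension, for every nonzero complex symbol $V$ there is a constant $C$ such that
$$s_n(T_V)\ge\exp(-e^{Cn})\qquad\text{for all }n\ge1 .$$

**Theorem 2 (sharpness and generic cancellation).** Let $d=1$ and let $G$ be an open disc with $\overline G\subset\Omega$. Let $X$ be the Fréchet space of real $C^\infty$ functions supported in $\overline G$.

(a) Let $\varepsilon_n\to0$. In either space, every $V$ in a residual subset of $X$ satisfies
$$s_n(T_V)<\exp(-e^{\varepsilon_nn})\qquad\text{for infinitely many }n .$$

(b) In the Fock space, every $V$ in a residual subset of $X$ satisfies
$$\liminf_{\lambda\to0}\frac{n(\lambda;V)}{n(\lambda;|V|)}=0,\qquad \limsup_{\lambda\to0}\frac{n(\lambda;V)}{n(\lambda;|V|)}=2 .$$

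Thus, for $d=1$, the best universal lower bound for $n(\lambda;V)$ has order exactly $\log|\log\lambda|$.

Theorem 2 concerns subsequences. The next theorem shows that even the lower bound in (2) fails, and that the ratio can tend to zero.

**Theorem 3 (cancellation at every scale).**

(a) In the Bergman space of the disc there is a nonzero real $C^\infty$ symbol with $n(\lambda;V)=o(|\log\lambda|)$. Equivalently, $s_n(T_V)^{1/n}\to0$.

(b) For every $d\ge2$, in either space, there is a nonzero real $C^\infty$ symbol with
$$n(\lambda;V)\le|\log\lambda|^{1+o(1)} .$$

Theorems 2(b) and 3 show that (2) is false for non-radial symbols in both spaces and in every dimension.

In the opposite direction, let $d=1$ and let $V\neq0$ be a bounded real symbol. Let $K$ and $K_\pm$ be the supports of $\mu=|V|\varpi\,dA$ and $V_\pm dA$, and let $\omega$ be the equilibrium measure of $K$. The measure $\mu$ is *Bernstein–Markov* if, for every $\epsilon>0$,
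$$\sup_K|f|\le C_\epsilon e^{\epsilon\deg f}\|f\|_{L^2(\mu)}\qquad\text{for all polynomials }f(z).$$
This holds, for example, if $K$ is a finite union of closed Lipschitz domains and $|V|\ge c>0$ on $K$.

**Theorem 4 (separated signs).** Suppose that $\mu$ is Bernstein–Markov and $\omega(K_+\cap K_-)=0$. Then, in the Fock space, the number $n_\pm(\lambda)$ of eigenvalues of $\pm T_V$ greater than $\lambda$ satisfies
$$n_\pm(\lambda)=(\omega(K_\pm)+o(1))\,\ell(\lambda).$$

In particular, the optimal constants sought in [PR] are $\omega(K_\pm)$.

I do not settle whether the upper limit in (2) can be less than $1$ in the one-variable Fock space, and I do not claim that Theorem 1 is sharp for $d\ge2$.

### Method

The function $e^{z^r-\bar z^r}$ is close to $1$ inside the unit disc and oscillates extremely fast outside it. It therefore acts like the indicator of the disc. Yet its regularized moment matrix has rank less than $r$. Cutting it off slightly outside the disc barely affects the moments of degree up to $e^{cr}$. This is the source of all our examples.

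The finite rank of pairings $\int e^{\phi-\bar\phi}f\bar g$, with $\phi$ a polynomial, is familiar as holomorphic factorization; see [CV]. Such weights also occur in Bukhgeim's work [B]. Oscillating symbols without compact support were used to produce cancellation in [GV, R]. Theorem 1 rests on a maximum principle for singular values, suggested by the classical Toda identity for moment determinants. Theorem 4 combines a Szegő-type trace argument with a theorem from [BBW].

Throughout, $\mathbb D$ is the unit disc. The positive constants $c,C$ may change from line to line. Integrals are with respect to $dA$ unless another measure is shown.

## 2. Moment matrices

For a function $W$ on $\mathbb C^d$ with compact support or rapid decay, put
$$M_N(W)=\Big(\int W z^\alpha\bar z^\beta\Big)_{\alpha,\beta\in\{0,\dots,N-1\}^d}.$$
Its rank is nondecreasing in $N$ and subadditive in $W$.

For $d=1$, both the rank and the relation $M_N(W)=M_N(W')$ are preserved by changes of variable $z\mapsto az+b$. Moreover, if $p(z,\bar z)$ is a polynomial of degree at most $D$, then
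$$\operatorname{rank}M_N(pW)\le(D+1)\operatorname{rank}M_{N+D}(W).\tag{3}$$
Indeed, write $p=\sum_{i=0}^Dz^i\overline{p_i(z)}$. The $i$-th term gives the form $(f,g)\mapsto\int W\,(z^if)\,\overline{p_ig}$.

**Lemma 1.** For symbols supported in a fixed compact set $K\subset\Omega$,
$$s_{R+1}(T_V)\le C\|V\|_1e^{-cN},\qquad\text{where }R=\operatorname{rank}M_N(V\varpi).$$

*Proof.* Let $\Pi_N$ be the orthogonal projection onto the span of the monomials used in $M_N$. Monomials form an orthogonal basis, and Cauchy–Schwarz gives $\sup_K|f-\Pi_Nf|\le Ce^{-cN}\|f\|$. Hence $\|T_V-\Pi_NT_V\Pi_N\|\le C\|V\|_1e^{-cN}$. The operator $\Pi_NT_V\Pi_N$ has rank $R$. ∎

For $d=1$, let $\mathcal Q_N$ be the space of polynomials $q=\sum_{j,k<N}q_{jk}z^j\bar z^k$, with $\|q\|^2=\sum|q_{jk}|^2$.

**Lemma 2.** (a) For $q\in\mathcal Q_N$ we have $\|q\|^2\le C^N\int_{|z|<1/2}|q|^2$.

(b) Let $\psi$ be real, bounded and compactly supported, with $\int\psi|q|^2\ge\delta\|q\|^2$ on $\mathcal Q_N$ for some $\delta>0$. Then every Hermitian $N\times N$ matrix $E$ equals $M_N(\psi q)$ for a real-valued $q\in\mathcal Q_N$ with $\|q\|\le\delta^{-1}N\max|E_{jk}|$.

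*Proof.* For (a), expand $q$ in normalized products of Legendre polynomials on a square inside $\frac12\mathbb D$. Their degrees are $O(N)$, so their coefficients are at most $C^N$.

For (b), invert the Gram matrix of the form $\int\psi|q|^2$. Then take the real part of the solution, using $M_N(\overline W)=M_N(W)^*$. ∎

## 3. A cutoff function of small rank

**Lemma 3.** Fix $m\ge1$ and $0<\eta\le1$. There is $C=C(m,\eta)$ such that, for every large integer $r$, there is a real $\chi_r\in C_c^\infty((1+\eta)\mathbb D)$ satisfying
$$\operatorname{rank}M_N(\chi_r)\le Cr\qquad(N\le e^{\eta r/20}),\tag{4}$$
$$|\nabla^l(\chi_r-1_{\mathbb D})(z)|\le Cr^le^{-r\,||z|-1|/2}\qquad(|z|\ne1,\ 0\le l\le m).\tag{5}$$

*Proof.* For $w=x+iy$ put
$$v(w)=\cos x\,\Big(\frac{\sin^2x+\sin^2y}{x^2+y^2}\Big)^m=|w|^{-2m}\sum_{b\in\Gamma}\gamma_b\,e^{bw-\bar b\bar w},$$
with $v(0)=1$. The set $\Gamma$ is finite. Only odd frequencies in $x$ occur, so $|b|\ge\frac12$ for all $b\in\Gamma$.

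Choose a real Gevrey cutoff $\theta\in C_c^\infty((1+\eta)\mathbb D)$ that equals $1$ for $|z|\le1+\eta/2$ and satisfies $|\nabla^l\theta|\le C^{l+1}l^{2l}$. Put
$$\chi(z)=\theta(z)\,v(z^r).$$

*Derivative bounds.* We have $|\nabla^l(v-1)|\le C|w|^{2-l}$ for $0<|w|\le1$, and $|\nabla^lv|\le C|w|^{-2m}$ for $|w|\ge1$. The chain rule gives, for $l\le m$ and $|z|\ne0,1$,
$$|z|^l\,|\nabla^l(v(z^r)-1_{\mathbb D})|\le Cr^l\min(|z|^r,|z|^{-r}).$$
So for $r\ge2m$ the function $\chi$ is $C^m$ and satisfies (5).

*A recurrence for the moments.* Let $N=\lfloor e^{\eta r/20}\rfloor$ and $E_b=\exp(bz^r-\bar b\bar z^r)$. For $j\ge2mr$ and $k\geq 0$,
$$\int\chi z^j\bar z^k=\sum_{b\in\Gamma}\gamma_b\,a^b_{jk},\qquad a^b_{jk}=\int\theta\,z^{j-mr}\bar z^{k-mr}E_b .$$
The function $\theta z^{j+1-mr}\bar z^{k-mr}E_b$ is Lipschitz and compactly supported, so its $\partial_z$-derivative has integral zero. This gives
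$$(j+1-mr)\,a^b_{jk}+br\,a^b_{j+r,k}=-\int(\partial_z\theta)\,z^{j+1-mr}\bar z^{k-mr}E_b.\tag{6}$$

*The right side of (6) is negligible for $j,k<N$.* Integrate by parts $N$ times, using $E_b=-(\bar br\bar z^{r-1})^{-1}\bar\partial E_b$. Each step replaces an amplitude $g\bar z^s$ by
$$(\bar br)^{-1}\big[(\bar\partial g)\,\bar z^{s-r+1}+(s-r+1)\,g\,\bar z^{s-r}\big].$$
All the exponents $s$ are $O(N^2)$, and the power of $z$ is never differentiated. On the support of $\partial_z\theta$ we have $e^{\eta/3}\le|z|\le2$. Each of the $2^N$ resulting terms is therefore bounded by
$$C^NN^{2N}e^{-\eta(r-1)N/3}\le(CN^{-4})^N .$$
So the right side of (6) is at most $(CN^{-4})^N$ in modulus.

*Approximation by a matrix of small rank.* Define $\tilde a^b_{jk}$, for $2mr\le j<N$ and $k<N$, by the homogeneous version of (6), with the same first $r$ rows as $a^b$. This matrix has rank at most $r$. Each step of the recurrence multiplies errors by at most $N$, so
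$$|a^b_{jk}-\tilde a^b_{jk}|\le N^N(CN^{-4})^N .$$
Leaving the first $2mr$ rows unchanged, we conclude that $M_N(\chi)$ is entrywise within $N^{-2N}$ of a matrix of rank at most $(2m+|\Gamma|)r$. Taking the Hermitian part of that matrix at most doubles its rank.

*Exact correction.* Mollify $\chi$ so finely that it changes by at most $N^{-2N}$, both in $C^m$ and in the entries of $M_N$. Then remove the error in the moments by Lemma 2, using a fixed $0\le\psi\in C_c^\infty(\mathbb D)$ equal to $1$ on $\frac12\mathbb D$. The total change is supported in $(1+\eta)\mathbb D$ and has $C^m$ norm at most $C^NN^{-2N}\le e^{-r}$. The resulting function $\chi_r$ satisfies (4) and (5). ∎

## 4. Proof of Theorem 2

**Lemma 4.** Let $W\in X$, $m\ge1$ and $\epsilon>0$. There is a constant $C$ such that, for all large $r$, there is $W_r\in X$ with
$$\|W_r-W\|_{C^m}<\epsilon,\qquad \operatorname{rank}M_N(W_r)\le Cr\quad(N\le e^{r/C}).$$

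*Proof.* After a slight contraction of the support and an affine change of variable, we may assume that $\operatorname{supp}W\subset\mathbb D$ and $(1+\eta)\mathbb D\subset G$.

Approximate $W/(1-|z|^2)^{m+1}$ in $C^m(\overline{\mathbb D})$ by a real polynomial. This gives a real polynomial $p$, divisible by $(1-|z|^2)^{m+1}$, with $\|p1_{\mathbb D}-W\|_{C^m}<\epsilon/2$.

On $2\mathbb D$ we have $|\nabla^ip|\le C\,||z|-1|^{m+1-i}$ for $i\le m$. So (5) gives $\|p\chi_r-p1_{\mathbb D}\|_{C^m}\le C/r$. Take $W_r=p\chi_r$ and use (3) and (4). ∎

Multiplication by $\varpi$ is an automorphism of $X$, and each map $V\mapsto s_n(T_V)$ is continuous on $X$.

**Part (a).** By Lemmas 1 and 4, the symbol $V=W_r/\varpi$ satisfies
$$s_{\lfloor Cr\rfloor+1}(T_V)\le C'\exp(-ce^{r/C})$$
for all large $r$. Hence, for each $n_0$, the open set
$$\{V\in X:\ s_n(T_V)<\exp(-e^{\varepsilon_nn})\text{ for some }n\ge n_0\}$$
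is dense. Intersect these sets over $n_0$.

**Part (b).** The lower limit is $0$ by (1) and part (a) with $\varepsilon_n=n^{-1/2}$. The upper limit is at most $2$, because $\pm T_V\le T_{|V|}$. By (1), it remains to show that for each small $\delta>0$ the open set
$$\{V\in X:\ n(\lambda;V)>(2-3\delta)\ell(\lambda)\text{ for some }\lambda<\delta\}\tag{7}$$
is dense.

Take $W_r$ from Lemma 4, and let $N=r^2$. Choose a real $\psi_N\in C_c^\infty(G)$ with $\int\psi_N=1$ and $|\nabla^l\psi_N|\le C(CN)^l$ for $l\le2N$. One obtains it by convolving a fixed bump with $2N$ bumps of radius $c/N$. For a small fixed $\kappa>0$, the function
$$u=\frac{\kappa^N}{(N-1)!}\,\partial_x^{N-1}\psi_N$$
tends to $0$ in $C^m$. Its moments $\int uz^j\bar z^k$ vanish for $j+k<N-1$ and equal $\pm\kappa^N$ for $j+k=N-1$.

Consider the Fock-normalized matrix
$$A=\Big(\frac{1}{\pi\sqrt{j!\,k!}}\int uz^j\bar z^k\Big)_{j,k<N}.$$
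On its nonzero entries $j!\,k!\ge C^{-N}N^N$, so $\|N^{N/2}A\|\le C^N$. The matrix is antitriangular and $\prod_{j<N}j!\le N^{N^2/2}$, so $|\det(N^{N/2}A)|\ge C^{-N^2}$. It follows that
$$s_k(A)\ge C^{-2N/\delta}N^{-N/2}=:2\lambda\qquad(k\le(1-\delta)N).$$

Adding $W_r$ to $u$ changes $A$ by a matrix of rank $O(r)=o(N)$. Thus $V=(W_r+u)/\varpi$ satisfies $n(\lambda;V)\ge(1-\delta-o(1))N$, while $\ell(\lambda)\sim N/2$. So $V$ belongs to (7) for large $r$. ∎

## 5. Proof of Theorem 3

We repeatedly replace one piece of the symbol by smaller pieces that have the same low moments, and whose moment matrices have small rank up to a very high degree. The replacements take place at widely separated degrees. At any given degree, only one small part of the symbol then has substantial rank.

**Lemma 5.** There are points $b_1,\dots,b_B\in\mathbb D$, with $B\ge2$, and numbers $N_0(m)$, $m\ge0$, with the following property. Let $N\ge N_0(m)$, and let $w\in C_c^\infty(\mathbb D)$ be real with Sobolev norm $\|w\|_{H^{m+1}}\le N$. Then there are real $w^1,\dots,w^B\in C_c^\infty(\mathbb D)$ such that, with $\tilde w(z)=\sum_\nu w^\nu(2(z-b_\nu))$,
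$$M_N(\tilde w)=M_N(w),\qquad\|\tilde w-w\|_{H^m}\le N^{-1},$$
$$\|w^\nu\|_{H^{m+2}}\le N^6,\qquad\operatorname{rank}M_{2^N}(w^\nu)\le N^{10}.$$

*Proof.* Constants may depend on $m$. Split $w$ by a fixed partition of unity subordinate to discs $|z-b_\nu|<\frac18$, and use the variable $4(z-b_\nu)$ on each piece.

It then suffices to prove the following. For real $W\in C_c^\infty(\frac12\mathbb D)$ with $\|W\|_{H^{m+1}}\le CN$, there is a real $W'\in C_c^\infty(2\mathbb D)$ with $M_N(W')=M_N(W)$ and
$$\|W'-W\|_{H^m}\le CN^{-2},\qquad\|W'\|_{H^{m+2}}\le CN^5,\qquad\operatorname{rank}M_{2^N}(W')\le CN^9.\tag{8}$$

*Smoothing.* Put $t=N^{-6}$ and
$$U=W-(1-e^{t\Delta})^NW=\sum_{j=1}^N(-1)^{j+1}\binom Nj e^{jt\Delta}W.$$
The multiplier $\sigma(\xi)=(1-e^{-t|\xi|^2})^N$ vanishes to order $2N$ at $0$. It also satisfies $0\le\sigma\le\sqrt t\,|\xi|$ and $0\le1-\sigma\le Ne^{-t|\xi|^2}$. Therefore
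$$M_N(U)=M_N(W),\qquad\|U-W\|_{H^m}\le CN^{-2},\qquad\|U\|_{H^{m+2}}\le CN^5 .$$
Since $N^{-6}\le jt\le N^{-5}$, the formula for the heat kernel gives, for large $N$,
$$|\nabla^lU(z)|\le e^{-cN^5|z|^2}\qquad(|z|\ge\tfrac34,\ l\le m+2).\tag{9}$$
The same formula shows that $U(x,y)$ extends to an entire function on $\mathbb C^2$, bounded by $e^{CN^6}$ for $|x|,|y|\le10$. Its Taylor polynomial $p$ of degree $N^7$ therefore satisfies $\|p-U\|_{C^{m+2}(2\mathbb D)}\le e^{-cN^7}$.

*Cutting off.* Let $\chi=\chi_r$ be given by Lemma 3, with $r=N^2$, $\eta=1$, and $m+2$ in place of $m$. Write
$$p\chi-U=(p-U)\chi+U(\chi-1).$$
Estimate the last term by (5) for $|z|\le\frac34$, and by (5) and (9) elsewhere. We find that $\|p\chi-U\|_{H^{m+2}}$ and all entries of $M_N(p\chi-U)$ are at most $e^{-cN^2}$ in modulus.

*Correcting the moments.* Put $\psi=(1-|z|^2)^N\chi$. By (5),
$$|\psi-(1-|z|^2)^N1_{\mathbb D}|\le C\sup_{s\ge0}(3s)^Ne^{-N^2s/2}\le(C/N)^N .$$
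Lemma 2(a) then gives $\int\psi|q|^2\ge C^{-N}\|q\|^2$ on $\mathcal Q_N$ for large $N$. By Lemma 2(b) there is a real $q\in\mathcal Q_N$, with $\|q\|\le e^{-cN^2}$, such that
$$W'=\big(p+(1-|z|^2)^Nq\big)\chi$$
satisfies $M_N(W')=M_N(W)$.

The norm bounds in (8) follow. The rank bound follows from (3) and (4), because $2^N+N^7\le e^{N^2/20}$ for large $N$. ∎

**Proposition 6.** Fix $d\ge1$ and a sufficiently large integer $a$, and put $N_i=2^{(di+a)!}$. There are real $C^\infty$ functions $F\ne0$ and $Y_i$, supported in $\{|z|\le2\}\subset\mathbb C$, such that
$$\operatorname{rank}M_N(F)\le N_i^{11},\qquad\operatorname{rank}M_N(F-Y_i)\le N_{i-1}^{11}\qquad(i\ge2,\ N\le N_{i+1}).\tag{10}$$
Moreover $\|Y_i\|_1\le CN_i$, and $Y_i$ is supported in a disc of radius $2\rho_i$, where $\rho_i\to0$.

*Proof.* We have $((B+1)x)!\le2^{x!}$ for all large integers $x$. So, for large $a$ and all $i\geq1$,
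$$N_{i+1}\ge N_i^6,\qquad N_{Bi+1}\le2^{N_i},\qquad B(i+1)\le N_i.\tag{11}$$

Number the vertices of the $B$-ary tree $1,2,\dots$ in breadth-first order. The children of $i$ are then $B(i-1)+2,\dots,Bi+1$. Let $g(i)$ be the depth of $i$, and put $\rho_i=2^{-g(i)}\ge1/i$.

Choose integers $m(g)\to\infty$, with $m(0)=0$ and increments $0$ or $1$, growing so slowly that $N_i\ge N_0(m(g(i)))$ for all $i$. Start from $c_1=0$ and a fixed real $w_1\in C_c^\infty(\mathbb D)$ with $\|w_1\|_2=1$. For large $a$ we have $\|w_1\|_{H^1}\le N_1$.

Given $w_i$ and $c_i$, apply Lemma 5 to $w_i$ with $N=N_i$ and $m=m(g(i))$. For the $\nu$-th child $l$ of $i$, set $w_l=w^\nu$ and $c_l=c_i+\rho_ib_\nu$. The construction can continue, because $\|w_l\|_{H^{m+2}}\le N_i^6\le N_l$.

Put $W_i(z)=w_i((z-c_i)/\rho_i)$, and let $Y_i$ be the sum of the $W_l$ over the children $l$ of $i$. All these functions are supported in $2\mathbb D$, and $Y_i$ has the stated support and $L^1$ bound. Define
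$$F=W_1+\sum_{i\ge1}(Y_i-W_i).$$
For each fixed $m$ and all large $i$, we have $\|Y_i-W_i\|_{H^m}\le C_mi^m/N_i$. So the series converges in $C^\infty$. Also $\|F-W_1\|_2\le\sum N_i^{-1}<1$, so $F\ne0$.

Let $N\le N_{i+1}$. The terms of the series with index greater than $i$ do not contribute to $M_N$. Hence
$$M_N(F)=\sum_{l=i+1}^{Bi+1}M_N(W_l).$$
Each $l$ in this sum has a parent $j\le i$, and (11) gives $N\le N_l\le N_{Bj+1}\le2^{N_j}$. Thus $\operatorname{rank}M_N(W_l)\le N_j^{10}$. There are at most $Bi\le N_{i-1}$ terms, and those with $j=i$ add up to $M_N(Y_i)$. This proves (10). ∎

**Proof of Theorem 3(a).** Take $d=1$. Rescale $F$ and $Y_i$ so that they are supported in $\{|z|\le\frac14\}$, and let $V=F$.

Put $N=\lceil C_0|\log\lambda|\rceil$ with $C_0$ a large constant, and choose $i$ with $N_i<N\le N_{i+1}$. By Lemma 1 and (10),
$$n(\lambda/2;F-Y_i)\le N_{i-1}^{11}\le N^{11/i}=o(|\log\lambda|).$$

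If $f$ vanishes to order $k$ at a point of $\operatorname{supp}Y_i$, then $|f|\le C(C\rho_i)^k\|f\|$ on that support. Hence $s_{k+1}(T_{Y_i})\le CN(C\rho_i)^k$. Since $\rho_i\to0$, this gives $n(\lambda/2;Y_i)=o(|\log\lambda|)$.

Finally, $n(\lambda;F)\le n(\lambda/2;F-Y_i)+n(\lambda/2;Y_i)$. ∎

**Proof of Theorem 3(b).** Apply Proposition 6 with $d$ consecutive values of $a$. Rescale the resulting functions $F_1,\dots,F_d$ to have small supports, and define $V$ by
$$V\varpi=F_1(z_1)\cdots F_d(z_d).$$
Then $M_N(V\varpi)$ is the Kronecker product of the matrices $M_N(F_\nu)$.

Let $2^{j!}<N\le2^{(j+1)!}$, with $j$ large. Exactly one factor has $a\equiv j\pmod d$, and its rank is at most $N$. For each other factor there is an $i$ with
$$di+a\le j-1,\qquad d(i+1)+a\ge j+1 .$$
By (10), its rank is at most $2^{11(j-1)!}\le N^{11/j}$. Therefore $\operatorname{rank}M_N(V\varpi)\le N^{1+o(1)}$, and Lemma 1 completes the proof. ∎

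## 6. Proof of Theorem 1

Let $S$ be the backward shift on $\ell^2$, so $(Sx)_j=x_{j+1}$ for $j\geq0$.

### 6.1. A maximum principle

**Lemma 7.** Let $T$ be a compact operator on $\ell^2$, and put $T(a)=e^{aS}Te^{-\bar aS^*}$. Let $O\subset\{|a-a_0|<R\}$ be open, and let $h$ be harmonic in $O$ and continuous on $\overline O$. Let $r\ge1$ and $\beta>0$ satisfy $e^{2\beta}>rR^2$. Suppose that
$$\log\|T(a)\|\le h(a)\ \text{ on }\partial O,\qquad\log s_{r+1}(T(a))\le h(a)-(2r+1)\beta\ \text{ in }O .$$
Then $\log\|T(a)\|\le h(a)+\beta r^2+1$ in $O$.

*Proof.* For $0\le k\le r$ put
$$\Phi_k(a)=\sum_{j=1}^k\big(\log s_j(T(a))-h(a)\big)+\beta k^2+|a-a_0|^2/R^2 .$$
These functions are upper semicontinuous. Let $(k,a_1)$ maximize $\Phi_k(a)$ on $\{0,\dots,r\}\times\overline O$. If $k=0$ or $a_1\in\partial O$, the maximum is at most $\beta r^2+1$, and the resulting bound on $\Phi_1$ proves the lemma.

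Suppose instead that $k\ge1$ and $a_1\in O$, and write $s_j=s_j(T(a_1))$. Compare $\Phi_k$ with $\Phi_{k-1}$ and $\Phi_{k+1}$, using the hypothesis in place of the second comparison if $k=r$. We get
$$\log s_k\ge h(a_1)-(2k-1)\beta,\qquad\log s_{k+1}\le h(a_1)-(2k+1)\beta .$$
So $s_{k+1}/s_k\le e^{-2\beta}$.

By the singular value decomposition, $T(a_1)=U\Sigma Y^*+E$. Here $U,Y:\mathbb C^k\to\ell^2$ are isometries, $\Sigma=\operatorname{diag}(s_1,\dots,s_k)$, $U^*E=0$, $EY=0$ and $\|E\|=s_{k+1}$. For small $\zeta$,
$$U^*T(a_1+\zeta)Y=(U^*e^{\zeta S}U)\,\Sigma\,(Y^*e^{-\bar\zeta S^*}Y)-|\zeta|^2U^*SES^*Y+O(|\zeta|^3).$$
The determinant of the left side is bounded in modulus by the product of the first $k$ singular values of $T(a_1+\zeta)$. Also
$$|\operatorname{tr}(\Sigma^{-1}U^*SES^*Y)|\le ks_{k+1}/s_k\le re^{-2\beta}.$$
Hence
$$\sum_{j\le k}\log s_j(T(a_1+\zeta))\ge\sum_{j\le k}\log s_j+H(\zeta)-re^{-2\beta}|\zeta|^2-O(|\zeta|^3),$$
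where $H(\zeta)=\log|\det U^*e^{\zeta S}U|+\log|\det Y^*e^{-\bar\zeta S^*}Y|$. The function $H$ is harmonic near $0$, and $H(0)=0$.

Since $R^{-2}>re^{-2\beta}$, the mean of $\Phi_k$ over a small circle centred at $a_1$ exceeds $\Phi_k(a_1)$. This contradicts maximality. ∎

### 6.2. The infinite moment matrix

Let $W\in L^1(\mathbb C)$ be supported in $\{|z|\le\frac12\}$, with $\|W\|_1\le\frac12$. Regard $M(W)=(\int Wz^j\bar z^k)_{j,k\ge0}$ as an operator on $\ell^2$. Write $e_a(z)=e^{az-\bar a\bar z}$; these are the characters of the plane. Then
$$\|M(W)\|\le\tfrac23,\qquad\|S^JM(W)\|\le2^{-J},\tag{12}$$
$$M(zW)=SM(W),\qquad M(e_aW)=e^{aS}M(W)e^{-\bar aS^*}.$$

**Proposition 8.** If $W\ne0$, there is a constant $C$ such that $s_{r+1}(M(W))\ge\exp(-e^{Cr})$ for all large $r$.

*Proof.* Fix a large integer $\Lambda$, and put
$$L=2^{\Lambda r},\qquad m=r^3,\qquad D=r^5 .$$
Suppose that
$$s_{r+1}(M(W))\le\exp(-L^9)\tag{13}$$
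for infinitely many $r$. We let $r\to\infty$ along these values, and obtain a contradiction if $\Lambda$ is large enough.

For a polynomial $P(z)$, let $|P|_1$ be the sum of the moduli of its coefficients.

**Step 1. There are $a_0$ with $|a_0|\le L^3$ and a polynomial $P$, with $\deg P\le r$ and $|P|_1=1$, such that**
$$\|M(e_{a_0}P^mW)\|\le L^{-m/4}.\tag{14}$$

Let $J=10L^3$. Take a best approximation to $M(W)$ of rank at most $r$, and replace its rows of index $\ge J$ by zeros. Call the result $M'$. By (12) and (13), $\|M(W)-M'\|\le2^{1-J}$, so
$$\|M(e_aW)-e^{aS}M'e^{-\bar aS^*}\|\le e^{-L^3}\qquad(|a|\le L^3).\tag{15}$$

To each $x\in\operatorname{Ran}M'$ associate the polynomial $y_x(a)=\sum x_ja^j/j!$. Then $y_x^{(j)}(a)=(e^{aS}x)_j$. These polynomials have degree less than $J$ and form a space of dimension at most $r$. Expanding a Wronskian, we see that they all satisfy one equation
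$$\sum_{j=0}^rc_j(a)\,y^{(j)}(a)=0,$$
where the $c_j$ are polynomials of degree at most $rJ$, not all zero.

The nonzero polynomials among the $c_i$ and $c_i-c_j$ have $O(r^3L^3)$ zeros in total. The disc $|a|\le L^3$ contains at least $cL^4$ disjoint discs of radius $2L$. One of them, with centre $a_0$, therefore contains none of these zeros.

Choose $j_0$ maximizing $|c_j(a_0)|$. On that disc each quotient $c_j/c_{j_0}$ is identically $0$, is identically $1$, or omits both values. By Schottky's theorem it is bounded by an absolute constant for $|a-a_0|\le L$. Divide the equation by $c_{j_0}$ and by the constant $\sum_j|c_j(a_0)/c_{j_0}(a_0)|\ge1$. It becomes
$$\sum_{l\ge0}(a-a_0)^lP_l(\partial_a)\,y=0,\qquad\deg P_l\le r,\quad|P_0|_1=1,\quad|P_l|_1\le CrL^{-l}.$$
Set $P=P_0$.

Fix $x\in\operatorname{Ran}M'$, and define a functional on polynomials by $\varphi(f)=f(\partial_a)y_x(a_0)$. Apply $f(\partial_a)$ to the equation and evaluate at $a_0$. By the Leibniz rule,
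$$\varphi(Pf)=-\sum_{l\ge1}\varphi(P_lf^{(l)}).\tag{16}$$
For $0\le n\le m$ put
$$A_n=\sup\{|\varphi(P^nf)|:\ |f|_1\le1,\ \deg f\le D-nr\}.$$
Clearly $A_0\le\|e^{a_0S}x\|$.

Let $n\ge1$, and let $f$ be admissible for $A_n$. Repeated use of $(P^kg)'=P^{k-1}(kP'g+Pg')$ gives
$$(P^{n-1}f)^{(l)}=P^{n'}f_l,\qquad n'=\max(n-1-l,0),$$
with $|f_l|_1\le D^l$ and $\deg f_l\le D-(n'+1)r$. So (16) implies
$$A_n\le Cr\sum_{l\ge1}(D/L)^lA_{\max(n-1-l,0)} .$$
For large $r$ we have $CrL^{1/3}\sum_{l\ge1}(DL^{-2/3})^l\le1$. Induction then gives $A_n\le L^{-n/3}A_0$. In particular,
$$|(P(S)^me^{a_0S}x)_j|=|\varphi(P^mz^j)|\le L^{-m/3}\|e^{a_0S}x\|\qquad(j\le D-mr).$$

Take $x=M'e^{-\bar a_0S^*}u$, where $u$ is a unit vector. By (12), (15) and $\|P(S)\|\le1$, the coordinates $j\le D-mr$ of $M(e_{a_0}P^mW)u$ are at most $2L^{-m/3}$ in modulus. Since $|P|\le1$ on $\mathbb D$, (12) bounds the norm of the remaining coordinates by $2^{-(D-mr)}\le L^{-m}$. This proves (14).

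**Step 2. For all $|a|\le L^3$,**
$$\Big|\int e_aP^mW\Big|\le L^{-m/11}.\tag{17}$$

Let $T(a)=M(e_aP^mW)$. Then $\|T(a)\|\le1$ everywhere. By (14), $\|T(a)\|\le e^2L^{-m/4}\le L^{-m/5}$ for $|a-a_0|\le1$. By (13), $s_{r+1}(T(a))\le\exp(2|a|-L^9)$.

So Lemma 7 applies on the annulus $1<|a-a_0|<L^8$, with $R=L^8$ and
$$\beta=9\log L,\qquad h(a)=\frac m{40}\log|a-a_0|-\frac m5\log L .$$
For $1<|a-a_0|\le L^4$ it gives
$$\log\|T(a)\|\le-\frac m{10}\log L+9r^2\log L+1\le-\frac m{11}\log L .$$
The integral in (17) is an entry of $T(a)$, so (17) follows.

**Step 3. Division by $P^m$.** Let $\tau=L^{-1/50}$. Fix $\psi\in C_c^\infty(\mathbb D)$ equal to $1$ for $|z|\le\frac12$, and put
$$g=\frac{\psi\,\overline P}{|P|^2+\tau^2}.$$
Since $|P^{(l)}|\le r^l$ on $\mathbb D$, we have $\|g\|_{C^3}\le Cr^3\tau^{-4}$. Thus $g=\int\hat g(a)e_a\,dA(a)$, where $|\hat g(a)|\le Cr^3\tau^{-4}(1+|a|)^{-3}$.

Let $\tilde g$ be the part of this integral over $|a|\le L$. Then $\|g-\tilde g\|_\infty\le L^{-1/2}$. The function $\tilde g^m$ is a superposition of characters $e_a$ with $|a|\le mL$, of total mass at most $(Cr^3\tau^{-4})^m$.

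Fix $b$ with $\int e_bW\ne0$. By (17),
$$\Big|\int e_bW(P\tilde g)^m\Big|\le\big(Cr^3L^{4/50-1/11}\big)^m\to0 .$$
On the support of $W$,
$$P\tilde g=\frac{|P|^2}{|P|^2+\tau^2}+O(L^{-1/2}).$$
So $|(P\tilde g)^m|\le2$ there, and $(P\tilde g)^m\to1$ uniformly on the part of the support outside $E_r=\{z\in\mathbb D:|P|^2\le\tau\}$. Consequently
$$\Big|\int e_bW\Big|\le3\int_{E_r}|W|+o(1).\tag{18}$$

Let $z_i$ be the zeros of $P$. Since $|P|_1=1$, we have on $\mathbb D$
$$0\le\log\frac1{|P(z)|}\le\sum_i\log\frac{1+|z_i|}{|z-z_i|}.$$
The integral of each summand over $\mathbb D$ is bounded by an absolute constant, so $\int_{\mathbb D}\log(1/|P|)\le Cr$. On $E_r$ we have $\log(1/|P|)\ge\Lambda r(\log2)/100$. Hence the area of $E_r$ is at most $C/\Lambda$, with $C$ absolute.

If $\Lambda$ is large enough, depending only on $W$, then (18) contradicts the absolute continuity of the integral of $|W|$. So (13) fails for all large $r$. ∎

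### 6.3. Conclusion

Write $z=(z_1,z')$. By the Weierstrass theorem there are multi-indices $\alpha,\gamma$ such that
$$W_0(z_1)=\int V\varpi\,z'^\alpha\,\overline{z'}^{\,\gamma}\,dA(z')$$
is a nonzero element of $L^1(\mathbb C)$. If $d=1$, take $W_0=V\varpi$. A dilation and a multiplication by a constant turn $W_0$ into a function $W$ as in Section 6.2.

Consider the matrix of $T_V$ in the normalized monomial basis. Up to transposition, $M_J(W)$ is obtained from a submatrix of it by multiplying rows and columns by numbers of modulus at most $J^J$, for large $J$. By (12), applied to $W$ and $\overline W$,
$$s_n(M(W))\le J^{2J}s_n(T_V)+2^{1-J}.$$
Take $J=\lceil e^{2Cn}\rceil$, with $C$ from Proposition 8. This gives $s_n(T_V)\ge\exp(-e^{3Cn})$ for large $n$. Enlarging the constant covers the remaining $n$. ∎

## 7. Proof of Theorem 4

Let $Q_n$ be the orthogonal projection in $L^2(\mu)$ onto the polynomials in $z$ of degree less than $n$. Define a probability measure $\nu_n$ by
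$$\int\phi\,d\nu_n=\tfrac1n\operatorname{tr}(Q_n\phi\, Q_n).$$
We use the following known theorem: *if $\mu$ is Bernstein–Markov on a non-polar compact set $K$, then $\nu_n$ converges weakly to the equilibrium measure of $K$.* This is [BBW, Theorem B], where the one-variable case is credited to Bloom and Levenberg.

Let $\sigma=\operatorname{sgn}V$. Weak convergence gives $\limsup\nu_n(\{\pm V>0\})\le\omega(K_\pm)$. The two measures on the left add up to $1$, and so do the two on the right. Hence
$$\tfrac1n\operatorname{tr}(Q_n\sigma Q_n)\to\omega(K_+)-\omega(K_-).\tag{19}$$

The operator $(1-Q_n)zQ_n$ has rank at most one. Since multiplication by $z$ is normal, $(1-Q_n)\bar zQ_n$ has the same Hilbert–Schmidt norm. Thus $\|[Q_n,\phi]\|_{HS}=O(1)$ for $\phi=z$ and $\phi=\bar z$, and therefore for every polynomial $\phi(z,\bar z)$. It follows that
$$\|(1-Q_n)\sigma Q_n\|_{HS}\le O(1)+\Big(n\int|\sigma-\phi|^2d\nu_n\Big)^{1/2}.$$

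Given $\epsilon\in(0,1)$, choose an open set $O\supset K_+\cap K_-$ with $\omega(\overline O)<\epsilon$. Choose $\phi$ with $|\phi|\le2$ on $K$ and $|\phi\mp1|\le\epsilon$ on $K_\pm\setminus O$. The upper limit of the last integral is then at most $10\epsilon$. Hence
$$\operatorname{tr}\big(Q_n-(Q_n\sigma Q_n)^2\big)=\|(1-Q_n)\sigma Q_n\|_{HS}^2=o(n).$$
So all but $o(n)$ of the $n$ eigenvalues of $Q_n\sigma Q_n$ on $\operatorname{Ran}Q_n$ are within $o(1)$ of $\pm1$. By (19), there are subspaces $Z_\pm\subset\operatorname{Ran}Q_n$ with
$$\dim Z_\pm=(\omega(K_\pm)+o(1))\,n,\qquad\pm\langle T_Vf,f\rangle\ge\tfrac12\|f\|_{L^2(\mu)}^2\quad(f\in Z_\pm).$$

*Lower bound.* Let $\|\cdot\|$ denote the Fock norm. The Bernstein–Markov and Bernstein–Walsh inequalities give $\|f\|^2\le C^nn^n\|f\|_{L^2(\mu)}^2$ when $\deg f<n$. By the min-max principle,
$$n_+(C^{-n}n^{-n})\ge\dim Z_+ .$$

*Upper bound.* If $g$ vanishes to order $n$ at $0$, then $\|g\|_{L^2(\mu)}^2\le C^nn^{-n}\|g\|^2$. Any $f\in Z_-$ is orthogonal to such a $g$ in the Fock space, and
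$$\langle T_V(f+g),f+g\rangle\le-\tfrac12\|f\|_{L^2(\mu)}^2+2\|f\|_{L^2(\mu)}\|g\|_{L^2(\mu)}+\|g\|_{L^2(\mu)}^2\le3\|g\|_{L^2(\mu)}^2 .$$
These sums $f+g$ form a subspace of codimension $n-\dim Z_-$. Hence
$$n_+(C^nn^{-n})\le n-\dim Z_- .$$

Both bounds equal $(\omega(K_+)+o(1))n$, and $\ell(C^{\pm n}n^{-n})\sim n$. This proves the theorem for $n_+$. Replacing $V$ by $-V$ proves it for $n_-$. ∎
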